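\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\title[Sobolev embeddings and products on Lie groups]{Sobolev embeddings and products on Lie groups:\\ short proofs by the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected Lie group, $\mu_\chi$ a right Haar measure multiplied by a positive character, and $L^p_\alpha(\mu_\chi)$ the Sobolev spaces of the associated sub-Laplacian with drift. We give short proofs, for the full range of indices, of the embedding theorem and of the fractional Leibniz rule of Bruno, Peloso, Tabacco and Vallarino. The Leibniz rule is obtained for all $\alpha$ at once by applying Taylor's formula to the integral of a product of three solutions of the heat equation. The embeddings follow from one pointwise inequality of Hedberg type.
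\end{abstract}

\maketitle

\section{Introduction}

Two properties make the Bessel potential spaces on $\R^n$ useful in nonlinear problems: they embed into Lebesgue spaces, and they behave well under multiplication~\cite{Strichartz,KP}. Both have counterparts for sub-Laplacians on Lie groups. Embeddings go back to Folland~\cite{Folland} for stratified groups and to Varopoulos~\cite{Var88} for first-order spaces on general groups. Product estimates were proved by Coulhon, Russ and Tardivel-Nachef~\cite{CRTN} on unimodular groups, and by Peloso and Vallarino~\cite{PV} for the right Haar measure of an arbitrary group. Bruno, Peloso, Tabacco and Vallarino~\cite{BPTV} then established both properties for all symmetric sub-Laplacians with drift. The purpose of this note is to give a simpler proof of their two main theorems.

\smallskip

We work on a noncompact connected Lie group $G$, with right Haar measure $\rho$, modular function $\delta$ and left Haar measure $\dd\lambda=\delta\,\dd\rho$. Fix linearly independent left-invariant vector fields $X_1,\dots,X_\ell$ which generate the Lie algebra, and let $d$ be the local dimension, so that Carnot--Carath\'eodory balls of radius $r\le1$ about the identity $e$ have measure comparable to $r^d$. With a continuous positive character $\chi$ one associates
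\[
\dd\mu_\chi=\chi\,\dd\rho,\qquad \Delta_\chi=-\sum_{j=1}^\ell (X_j+c_j)X_j,\qquad c_j=(X_j\chi)(e).
\]
On $L^p(\mu_\chi)$, $1<p<\infty$, we understand $-\Delta_\chi$ as the generator of the heat semigroup. For $\alpha\ge0$, the Sobolev space $L^p_\alpha(\mu_\chi)$ is the domain of $\Delta_\chi^{\alpha/2}$, normed by $\|f\|_{L^p(\mu_\chi)}+\|\Delta_\chi^{\alpha/2}f\|_{L^p(\mu_\chi)}$. The following are Theorems~1.1 and~1.2 of~\cite{BPTV}.

\begin{theorem}\label{thm:emb}
Suppose that $1<p\le q<\infty$ and $\alpha>0$.
\begin{itemize}
\item[(a)] The space $L^p_\alpha(\mu_\chi)$ embeds continuously in $L^q(\mu_{\chi^{q/p}\delta^{1-q/p}})$ whenever $\frac1p-\frac1q\le\frac\alpha d$.
\item[(b)] When $\alpha\ge d/p$, this embedding holds for all $q\in[p,\infty)$.
\item[(c)] When $\alpha>d/p$, one has $\|(\chi\delta^{-1})^{1/p}f\|_\infty\lesssim\|f\|_{L^p_\alpha(\mu_\chi)}$.
\end{itemize}
\end{theorem}

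\begin{theorem}\label{thm:alg}
Suppose that $\alpha\ge0$, that $1<p,p_2,q_1<\infty$ and $1<p_1,q_2\le\infty$, and that $\frac1{p_1}+\frac1{q_1}=\frac1{p_2}+\frac1{q_2}=\frac1p$. The product of $f\in L^{p_1}(\mu_\chi)\cap L^{p_2}_\alpha(\mu_\chi)$ and $g\in L^{q_2}(\mu_\chi)\cap L^{q_1}_\alpha(\mu_\chi)$ belongs to $L^p_\alpha(\mu_\chi)$, and
\begin{equation}\label{leibniz}
\|fg\|_{L^p_\alpha(\mu_\chi)}\lesssim \|f\|_{L^{p_1}(\mu_\chi)}\|g\|_{L^{q_1}_\alpha(\mu_\chi)}+\|f\|_{L^{p_2}_\alpha(\mu_\chi)}\|g\|_{L^{q_2}(\mu_\chi)}.
\end{equation}
The choice $p_1=q_2=\infty$ shows that $L^p_\alpha(\mu_\chi)\cap L^\infty$ is an algebra.
\end{theorem}

In~\cite{BPTV} both theorems depend on the boundedness of the local Riesz transforms of all orders, which is proved through Hardy and BMO estimates. Theorem~\ref{thm:emb} is reduced to the case $\chi=\delta$, and its part~(a) is deduced from Varopoulos' inequality by interpolation and induction on $\alpha$. Theorem~\ref{thm:alg} requires in addition a description of the norm by differences when $\alpha<1$, and Gagliardo--Nirenberg inequalities.

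Bruno, Peloso and Vallarino later found other approaches. In~\cite{BPV2} they obtain the critical embedding, with control of the constant, from weak type bounds for the Bessel kernel and the Marcinkiewicz theorem. In~\cite{BPV1}, extending work of Feneuil~\cite{Feneuil}, they develop Besov and Triebel--Lizorkin scales, with equivalent norms and interpolation theorems, identify $L^p_\alpha$ with $F^{p,2}_\alpha$, and estimate products by means of paraproducts. This theory has recently been extended to weighted subcoercive operators~\cite{BCP,Calzi}.

\smallskip

Our proof of Theorem~\ref{thm:alg} goes as follows. Write $u_t=e^{-t(1+\Delta_\chi)}u$, take a test function $\psi$, and apply Taylor's formula of order $m>\alpha$ to
\[
\Phi(t)=\int_G f_t\,g_t\,\psi_t\,\dd\mu_\chi .
\]
In $\Phi^{(m)}$, move all derivatives off $\psi_t$. Each resulting term has at most $2m$ derivatives shared between $f_t$ and $g_t$. We bound the factor with fewer derivatives by a maximal function. This leaves a power $t^{k/2}$ with $k\ge m>\alpha$ for the other factor, which is exactly what a square function estimate requires. The two possible cases give the two terms in~\eqref{leibniz}.

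There is thus no paraproduct decomposition, no auxiliary scale of spaces, no interpolation and no induction on $\alpha$, and neither Riesz transforms nor a change of measure are needed. The only substantial results we quote are the small-time Gaussian bounds for the heat kernel and Stein's maximal and $g$-function theorems, on which the earlier proofs of Theorem~\ref{thm:alg} also rely.

Several ingredients are borrowed. Estimating a product by differentiating along a semigroup and integrating by parts is the method of~\cite{Feneuil,BPV1}, of~\cite{BCF,BF} for Markov semigroups and $\alpha<1$, and of~\cite{LS} for harmonic extensions on $\R^n$. Lemma~\ref{lem:point}(i) is essentially~\cite[Lemma~3.2]{BPV1}, and Proposition~\ref{prop:square} is a form of the easy half of the description of the norms by vector fields in~\cite{Feneuil,BPV1}; we prove both. For Theorem~\ref{thm:emb} we use the argument of Hedberg~\cite{Hedberg} in the semigroup form of Varopoulos~\cite{Var85}, and only observe that it can carry the weight $\chi\delta^{-1}$. What we have not found in earlier work is the use of one high-order Taylor formula for $\Phi$, with the count of derivatives just described, in place of the paraproduct analysis.

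\smallskip

Section~\ref{sec:prel} states the quoted results and derives two lemmas on the heat semigroup. Section~\ref{sec:sob} contains the square function estimate. Theorems~\ref{thm:emb} and~\ref{thm:alg} are proved in Sections~\ref{sec:emb} and~\ref{sec:alg}. In Section~\ref{sec:final} we note that the $L^p$-boundedness of the local Riesz transforms is a by-product of the method.

\section{Lie groups and the heat semigroup}\label{sec:prel}

\subsection{Preliminaries on Lie groups}
The character $\chi$ is fixed from now on. We abbreviate
\[
\mu=\mu_\chi,\qquad L^p=L^p(\mu),\qquad L^p_\alpha=L^p_\alpha(\mu),\qquad w=\chi\delta^{-1},
\]
so that $\dd\mu=w\,\dd\lambda$. The norm of $L^p$ is $\|\cdot\|_p$, and $\langle u,v\rangle=\int_Guv\,\dd\mu$. For a word $J=(j_1,\dots,j_n)$, possibly empty, put $|J|=n$ and $X_J=X_{j_1}\cdots X_{j_n}$. Let $\D_k$ be the linear span of the $X_J$ with $|J|\le k$. The constants implicit in $\lesssim$ and $\approx$ never depend on the functions involved, on $t$, or on the point of $G$.

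Let $|x|$ be the Carnot--Carath\'eodory distance from $x$ to $e$. If $\eta$ is a continuous positive character, then $X_j\eta=(X_j\eta)(e)\,\eta$, whence $|\log\eta(x)|\le C|x|$. Therefore, for every $\varepsilon>0$,
\begin{equation}\label{char}
\eta(x)^{\pm1}\le C_\varepsilon\, e^{\varepsilon|x|^2/t},\qquad x\in G,\ 0<t<1.
\end{equation}

If $u,v$ are smooth and $uv$, $vX_ju$, $uX_jv$ belong to $L^1$, then
\begin{equation}\label{parts}
\langle X_ju,v\rangle=-\langle u,(X_j+c_j)v\rangle .
\end{equation}
Indeed, $h=\chi uv$ and $X_jh$ lie in $L^1(\rho)$. Integrating $h(x\exp X_j)-h(x)=\int_0^1X_jh(x\exp sX_j)\,\dd s$ against the right-invariant measure $\rho$ gives $\int X_jh\,\dd\rho=0$, which is~\eqref{parts}.

\subsection{Classical results}
By~\cite[Proposition~3.1]{HMM}, $P_t=e^{-t\Delta_\chi}$ is a symmetric diffusion semigroup on $(G,\mu)$. That is, $P_t$ is positive, symmetric and contractive on every $L^q$, satisfies $P_t1=1$, and is strongly continuous when $q<\infty$. For a function $u$ on $G$ and a function $F_t(x)$ on $(0,\infty)\times G$, set
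\[
u^*=\sup_{t>0}P_t|u|,\qquad \|F_t\|_{q,2}=\bigg\|\Big(\int_0^\infty|F_t|^2\,\frac{\dd t}{t}\Big)^{1/2}\bigg\|_q .
\]
Stein's theorems for such semigroups~\cite[Chapters~III and~IV]{Stein} state that
\begin{align}
\|u^*\|_q&\lesssim\|u\|_q, &&1<q\le\infty,\label{max}\\
\|t\,\partial_tP_tu\|_{q,2}&\lesssim\|u\|_q, &&1<q<\infty.\label{gfun}
\end{align}

Let $p_t$ be the heat kernel of $\Delta=-\sum X_j^2$, so that $e^{-t\Delta}u(x)=\int_Gu(y)p_t(y^{-1}x)\,\dd\lambda(y)$. There are $B>0$ and, for each $J$, a constant $b>0$ such that for $0<t<1$ and $x\in G$
\begin{equation}\label{gauss0}
p_t(x)\gtrsim\delta^{1/2}(x)\,t^{-d/2}e^{-B|x|^2/t},\qquad |X_Jp_t(x)|\lesssim t^{-(d+|J|)/2}e^{-b|x|^2/t}.
\end{equation}
See~\cite[Chapter~IX]{VSCC} and~\cite{tER}; the estimates are collected in this form in~\cite[Section~2.1]{PV}.

\subsection{The semigroup with drift}
With $\nu=\frac14\sum c_j^2$ one computes $\chi^{1/2}\Delta_\chi\chi^{-1/2}=\Delta+\nu$. Hence
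\begin{equation}\label{kernel}
P_tu(x)=\int_Gu(y)\,p^\chi_t(y^{-1}x)\,\dd\lambda(y),\qquad p_t^\chi=e^{-\nu t}\chi^{-1/2}p_t .
\end{equation}
By~\eqref{gauss0}, the Leibniz rule and~\eqref{char}, after changing $B$ and $b$ we have
\begin{equation}\label{gauss}
p^\chi_t(x)\gtrsim t^{-d/2}e^{-B|x|^2/t},\qquad |X_Jp^\chi_t(x)|\lesssim t^{-(d+|J|)/2}e^{-b|x|^2/t},\qquad 0<t<1.
\end{equation}
It is convenient to shift the generator, and we put
\[
A=1+\Delta_\chi,\qquad T_t=e^{-t}P_t,\qquad u_t=T_tu .
\]
Note that $A\in\D_2$. For $u\in L^q$, the function $u_t(x)$ is smooth on $(0,\infty)\times G$ and $\partial_tu_t=-Au_t$. Since balls grow at most exponentially, \eqref{gauss} allows us to differentiate~\eqref{kernel} under the integral sign.

\begin{lemma}\label{lem:point}
Let $u\in L^q$, $1<q\le\infty$, and let $t>0$.
\begin{itemize}
\item[(i)] For each integer $k\ge0$ there is a continuous function $\tau\colon(0,\infty)\to(0,\infty)$, independent of $u$, such that for every $D\in\D_k$
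\[
|Du_t|\lesssim t^{-k/2}e^{-t/2}P_{\tau(t)}|u|\le t^{-k/2}e^{-t/2}u^* .
\]
\item[(ii)] If $q<\infty$, then $|u_t|\lesssim t^{-d/(2q)}e^{-t/2}\,w^{-1/q}\,\|u\|_q$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $b$ so that~\eqref{gauss} holds for all $|J|\le k$, and let $\kappa=\max(1,B/b)$. Comparing the two bounds in~\eqref{gauss} gives $|Dp_s^\chi|\lesssim s^{-k/2}p^\chi_{\kappa s}$ for $0<s\le1/(2\kappa)$. Take $s=\min(t,1/(2\kappa))$. By left invariance,
\[
|DP_tu|=|DP_sP_{t-s}u|\lesssim s^{-k/2}P_{\kappa s+t-s}|u| .
\]
Since $s^{-k/2}e^{-t}\lesssim t^{-k/2}e^{-t/2}$, the claim holds with $\tau(t)=\kappa s+t-s$.

(ii) Let $s=\min(t,1/2)$ and $v=P_{t-s}u$. By~\eqref{char} and~\eqref{gauss}, $wp_s^\chi\lesssim s^{-d/2}$. Jensen's inequality and the identity $w(y)^{-1}=w(x)^{-1}w(y^{-1}x)$ give
\[
|P_tu(x)|^q\le P_s(|v|^q)(x)=\frac1{w(x)}\int_G|v(y)|^q\,(wp_s^\chi)(y^{-1}x)\,\dd\mu(y)\lesssim\frac{s^{-d/2}}{w(x)}\,\|u\|_q^q .
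\]
It remains to take $q$-th roots and multiply by $e^{-t}$.
\end{proof}

The next lemma is Stein's duality argument; compare~\cite[Proposition~8]{CRTN}.

\begin{lemma}\label{lem:vector}
If $1<q<\infty$ and $\tau\colon(0,\infty)\to(0,\infty)$ is continuous, then $\|P_{\tau(t)}F_t\|_{q,2}\lesssim\|F_t\|_{q,2}$.
\end{lemma}

\begin{proof}
Let $q\ge2$ and $0\le\varphi\in L^{(q/2)'}$. By Jensen's inequality, the symmetry of $P_t$ and~\eqref{max},
\[
\int_0^\infty\big\langle|P_{\tau(t)}F_t|^2,\varphi\big\rangle\,\frac{\dd t}{t}\le\int_0^\infty\big\langle|F_t|^2,\varphi^*\big\rangle\,\frac{\dd t}{t}\lesssim\|F_t\|_{q,2}^2\,\|\varphi\|_{(q/2)'} .
\]
This settles the case $q\ge2$. The map $F_t\mapsto P_{\tau(t)}F_t$ is symmetric with respect to $\dd\mu\,\dd t/t$, so the case $q<2$ follows by duality.
\end{proof}

\section{Sobolev spaces}\label{sec:sob}

The negative powers of $A$ are the bounded symmetric operators
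\begin{equation}\label{power}
A^{-\beta}=\frac1{\Gamma(\beta)}\int_0^\infty t^{\beta}\,T_t\,\frac{\dd t}{t},\qquad\beta>0 .
\end{equation}
They commute with $T_t$ and satisfy $A^{-\beta}A^{-\gamma}=A^{-\beta-\gamma}$. Adding a positive constant to the negative generator of a bounded semigroup does not change the domains of its fractional powers~\cite[Theorem~6.4]{Komatsu}. Thus, for $1<q<\infty$,
\begin{equation}\label{bessel}
L^q_\alpha=A^{-\alpha/2}L^q,\qquad\|A^{-\alpha/2}u\|_{L^q_\alpha}\approx\|u\|_q .
\end{equation}
Apart from this, we need only one fact about these spaces.

\begin{proposition}\label{prop:square}
Let $1<q<\infty$, $D\in\D_k$ and $0\le\sigma<k$. Then
\[
\big\|t^{(k-\sigma)/2}\,DT_tA^{-\sigma/2}u\big\|_{q,2}\lesssim\|u\|_q,\qquad u\in L^q.
\]
\end{proposition}

\begin{proof}
Let $\tau$ be as in Lemma~\ref{lem:point}(i) and put $H_s=P_{\tau(s)}|sAu_s|$. Since $|sAu_s|\le se^{-s}u^*+|s\,\partial_sP_su|$, Lemma~\ref{lem:vector} together with~\eqref{max} and~\eqref{gfun} gives
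\begin{equation}\label{H}
\|H_t\|_{q,2}\lesssim\|u\|_q .
\end{equation}
The operator $DAT_t$ is bounded on $L^q$ by Lemma~\ref{lem:point}(i). Applying it to~\eqref{power} with $\beta=1+\sigma/2$, and changing variables, we get
\[
DT_tA^{-\sigma/2}u=\frac{2}{\Gamma(1+\sigma/2)}\int_{t/2}^\infty(2s-t)^{\sigma/2}\,DAu_{2s}\,\dd s .
\]
The same lemma gives $|DAu_{2s}|=|DT_s(Au_s)|\lesssim s^{-k/2-1}H_s$. With $\gamma=(k-\sigma)/2>0$, it follows that
\[
t^\gamma\,|DT_tA^{-\sigma/2}u|\lesssim\int_{t/2}^\infty\Big(\frac ts\Big)^{\gamma}H_s\,\frac{\dd s}{s}=\int_0^2r^\gamma\,H_{t/r}\,\frac{\dd r}{r}.
\]
The norm $\|H_{t/r}\|_{q,2}$ does not depend on $r$, so Minkowski's inequality and~\eqref{H} finish the proof.
\end{proof}

\section{Sobolev embeddings}\label{sec:emb}

\begin{proof}[Proof of Theorem~\ref{thm:emb}]
By~\eqref{bessel} we may take $f=A^{-\alpha/2}u$ with $\|u\|_p=1$. Formula~\eqref{power}, the bound $|u_t|\le e^{-t}u^*$ and Lemma~\ref{lem:point}(ii) give, almost everywhere,
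\begin{equation}\label{hedberg}
|f|\lesssim\int_0^\infty t^{\alpha/2}e^{-t/2}\min\big\{u^*,\ t^{-d/(2p)}w^{-1/p}\big\}\,\frac{\dd t}{t}.
\end{equation}
If $\alpha>d/p$, the second entry of the minimum yields $|f|\lesssim w^{-1/p}$, which is~(c).

Part~(a) is trivial when $q=p$. When $q>p$, let $\beta=d(\frac1p-\frac1q)$. Then $0<\beta<d/p$ and $\beta\le\alpha$, so that $t^{\alpha/2}e^{-t/2}\lesssim t^{\beta/2}$. Splitting the integral in~\eqref{hedberg} at the time when the two entries of the minimum agree, we obtain
\[
|f|\lesssim(u^*)^{1-\beta p/d}\,(w^{-1/p})^{\beta p/d}=(u^*)^{p/q}\,w^{1/q-1/p}.
\]
Since $\chi^{q/p}\delta^{1-q/p}\,\dd\rho=w^{q/p-1}\,\dd\mu$, we conclude from~\eqref{max} that
\[
\int_G|f|^q\,\chi^{q/p}\delta^{1-q/p}\,\dd\rho\lesssim\int_G(u^*)^p\,\dd\mu\lesssim1 .
\]
This proves~(a), and~(b) is a special case of~(a).
\end{proof}

\section{Algebra properties}\label{sec:alg}

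\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For $\alpha=0$ the statement is H\"older's inequality. Let $\alpha>0$, fix an integer $m>\alpha$, and denote by $N$ the right-hand side of~\eqref{leibniz}. It suffices to show that
\begin{equation}\label{dual}
|\langle fg,\psi\rangle|\lesssim N\,\|A^{-\alpha/2}\psi\|_{p'},\qquad\psi\in L^{p'}.
\end{equation}
Indeed, the Hahn--Banach theorem then provides $v\in L^p$ with $\|v\|_p\lesssim N$ and $\langle fg,\psi\rangle=\langle v,A^{-\alpha/2}\psi\rangle$ for all $\psi$. Thus $fg=A^{-\alpha/2}v$, and~\eqref{bessel} applies.

\smallskip

\noindent\textbf{Step 1.} \emph{Taylor's formula.} Let $\Phi(t)=\langle f_tg_t,\psi_t\rangle$. By Lemma~\ref{lem:point}(i), for any words $J,K,M$ and any $\varepsilon>0$,
\begin{equation}\label{dom}
|X_Jf_t\;X_Kg_t\;X_M\psi_t|\le C_{J,K,M,\varepsilon}\,e^{-t}f^*g^*\psi^*,\qquad t\ge\varepsilon,
\end{equation}
and $f^*g^*\psi^*\in L^1$ by~\eqref{max} and H\"older's inequality. Since $\partial_t$ acts on each factor as $-A$, the function $\Phi$ is smooth on $(0,\infty)$, and it decays exponentially at infinity together with all its derivatives. Hence
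\[
\Phi(\varepsilon)=\frac{(-1)^m}{(m-1)!}\int_\varepsilon^\infty(t-\varepsilon)^{m-1}\,\Phi^{(m)}(t)\,\dd t .
\]
As $\varepsilon\to0$, we have $\psi_\varepsilon\to\psi$ in $L^{p'}$ and, because $q_1$ and $p_2$ are finite,
\[
\|f_\varepsilon g_\varepsilon-fg\|_p\le\|f\|_{p_1}\|g_\varepsilon-g\|_{q_1}+\|f_\varepsilon-f\|_{p_2}\|g\|_{q_2}\to0 .
\]
Therefore
\begin{equation}\label{taylor}
|\langle fg,\psi\rangle|\le\int_0^\infty t^m\,|\Phi^{(m)}(t)|\,\frac{\dd t}{t}.
\end{equation}

\smallskip

\noindent\textbf{Step 2.} \emph{Integration by parts.} By~\eqref{dom} we may use~\eqref{parts} repeatedly to move powers of $A$ across the pairing. Thus
\begin{align*}
(-1)^m\Phi^{(m)}(t)&=\sum_{i+j+n=m}\frac{m!}{i!\,j!\,n!}\,\big\langle A^if_t\;A^jg_t,\ A^n\psi_t\big\rangle\\
&=\sum_{i+j+n=m}\frac{m!}{i!\,j!\,n!}\,\big\langle A^n(A^if_t\;A^jg_t),\ \psi_t\big\rangle .
\end{align*}
By the Leibniz rule for vector fields, $A^n(A^if_t\,A^jg_t)$ is a linear combination, with constant coefficients, of products $X_Jf_t\,X_Kg_t$ with $|J|+|K|\le2m$. So~\eqref{taylor} becomes
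\[
|\langle fg,\psi\rangle|\lesssim\sum_{|J|+|K|\le2m}E_{J,K},\qquad E_{J,K}=\int_G\int_0^\infty t^m\,|X_Jf_t|\,|X_Kg_t|\,|\psi_t|\,\frac{\dd t}{t}\,\dd\mu .
\]

\smallskip

\noindent\textbf{Step 3.} \emph{Counting derivatives.} Suppose that $|J|\le|K|$, and put $k=2m-|J|$. Then $k\ge m>\alpha$ and $X_K\in\D_k$. The integrand of $E_{J,K}$ factors as
\[
t^{|J|/2}|X_Jf_t|\ \cdot\ t^{(k-\alpha)/2}|X_Kg_t|\ \cdot\ t^{\alpha/2}|\psi_t| ,
\]
and the first factor is $\lesssim f^*$ by Lemma~\ref{lem:point}(i). The Cauchy--Schwarz inequality in $t$ and H\"older's inequality on $G$ give
\[
E_{J,K}\lesssim\|f^*\|_{p_1}\ \big\|t^{(k-\alpha)/2}X_Kg_t\big\|_{q_1,2}\ \big\|t^{\alpha/2}\psi_t\big\|_{p',2}.
\]
The first norm is $\lesssim\|f\|_{p_1}$ by~\eqref{max}. The second is $\lesssim\|g\|_{L^{q_1}_\alpha}$ by~\eqref{bessel} and Proposition~\ref{prop:square} with $\sigma=\alpha$. For the third, write
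\[
\psi_t=A^mT_tA^{-(2m-\alpha)/2}\big(A^{-\alpha/2}\psi\big)
\]
and apply Proposition~\ref{prop:square} with $D=A^m\in\D_{2m}$ and $\sigma=2m-\alpha\in(0,2m)$. This gives the bound $\|A^{-\alpha/2}\psi\|_{p'}$. Altogether
\[
E_{J,K}\lesssim\|f\|_{p_1}\,\|g\|_{L^{q_1}_\alpha}\,\|A^{-\alpha/2}\psi\|_{p'} .
\]
If $|K|<|J|$, the same argument with $f$ and $g$ interchanged gives
\[
E_{J,K}\lesssim\|g\|_{q_2}\,\|f\|_{L^{p_2}_\alpha}\,\|A^{-\alpha/2}\psi\|_{p'}.
\]
This proves~\eqref{dual}, and the theorem.
\end{proof}

\section{Final remarks}\label{sec:final}

The local Riesz transforms were not used above. Their boundedness on $L^p$, proved in~\cite[Theorem~3.2]{BPTV}, follows in fact from the same computation with $m=1$. Let $1<p<\infty$, $|J|=k\ge1$ and $f=A^{-k/2}u$. Assume first that $u\in T_sL^p$ for some $s>0$, so that $X_Jf_t\to X_Jf$ in $L^p$ as $t\to0$. For $\psi\in L^{p'}$ let $\Psi(t)=\langle X_Jf_t,\psi_t\rangle$. Then
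\[
-\Psi'(t)=\langle X_JAf_t,\psi_t\rangle+\langle X_Jf_t,A\psi_t\rangle .
\]
Use~\eqref{parts} to move one vector field to the right in the first term and one to the left in the second. The result is a finite sum of terms $\langle Df_t,D'\psi_t\rangle$ with $D\in\D_{k+1}$ and $D'\in\D_1$. Proposition~\ref{prop:square}, with $\sigma=k$ and $\sigma=0$ respectively, gives
\[
|\langle X_Jf,\psi\rangle|\le\int_0^\infty|\Psi'(t)|\,\dd t\lesssim\sum\|t^{1/2}Df_t\|_{p,2}\,\|t^{1/2}D'\psi_t\|_{p',2}\lesssim\|u\|_p\|\psi\|_{p'} .
\]
Such functions $u$ are dense in $L^p$, so $X_J(1+\Delta_\chi)^{-k/2}$ is bounded on $L^p$.

The longer arguments in the literature also yield results that are not addressed here: the Hardy and BMO endpoint estimates of~\cite{BPTV}, the theory of Besov and Triebel--Lizorkin spaces of~\cite{BPV1}, and the dependence of the embedding constant on $p$ and $q$ found in~\cite{BPV2}.

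\begin{thebibliography}{99}

\bibitem{BCF} F. Bernicot, T. Coulhon and D. Frey, \emph{Sobolev algebras through heat kernel estimates}, J. \'Ec. polytech. Math. \textbf{3} (2016), 99--161.

\bibitem{BF} F. Bernicot and D. Frey, \emph{Sobolev algebra through a ``carr\'e du champ'' identity}, arXiv:1612.00280.

\bibitem{BCP} T. Bruno, M. Calzi and M. M. Peloso, \emph{Function spaces for weighted subcoercive operators}, arXiv:2609.15826.

\bibitem{BPTV} T. Bruno, M. M. Peloso, A. Tabacco and M. Vallarino, \emph{Sobolev spaces on Lie groups: embedding theorems and algebra properties}, J. Funct. Anal. \textbf{276} (2019), 3014--3050; arXiv:1804.10154.

\bibitem{BPV1} T. Bruno, M. M. Peloso and M. Vallarino, \emph{Besov and Triebel--Lizorkin spaces on Lie groups}, Math. Ann. \textbf{377} (2020), 335--377; arXiv:1903.05855.

\bibitem{BPV2} T. Bruno, M. M. Peloso and M. Vallarino, \emph{The Sobolev embedding constant on Lie groups}, Nonlinear Anal. \textbf{216} (2022), 112707; arXiv:2006.07056.

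\bibitem{Calzi} M. Calzi, \emph{Besov and Triebel--Lizorkin spaces on filtered Lie groups, II: pointwise multiplication, localization, differences}, arXiv:2609.16902.

\bibitem{CRTN} T. Coulhon, E. Russ and V. Tardivel-Nachef, \emph{Sobolev algebras on Lie groups and Riemannian manifolds}, Amer. J. Math. \textbf{123} (2001), 283--342.

\bibitem{tER} A. F. M. ter Elst and D. W. Robinson, \emph{Weighted subcoercive operators on Lie groups}, J. Funct. Anal. \textbf{157} (1998), 88--163.

\bibitem{Feneuil} J. Feneuil, \emph{Algebra properties for Besov spaces on unimodular Lie groups}, Colloq. Math. \textbf{154} (2018), 205--240; arXiv:1505.06991.

\bibitem{Folland} G. B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. \textbf{13} (1975), 161--207.

\bibitem{HMM} W. Hebisch, G. Mauceri and S. Meda, \emph{Spectral multipliers for sub-Laplacians with drift on Lie groups}, Math. Z. \textbf{251} (2005), 899--927.

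\bibitem{Hedberg} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{KP} T. Kato and G. Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{41} (1988), 891--907.

\bibitem{Komatsu} H. Komatsu, \emph{Fractional powers of operators}, Pacific J. Math. \textbf{19} (1966), 285--346.

\bibitem{LS} E. Lenzmann and A. Schikorra, \emph{Sharp commutator estimates via harmonic extensions}, arXiv:1609.08547.

\bibitem{PV} M. M. Peloso and M. Vallarino, \emph{Sobolev algebras on nonunimodular Lie groups}, Calc. Var. Partial Differential Equations \textbf{57} (2018), Art.~150; arXiv:1710.07566.

\bibitem{Stein} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Ann. of Math. Studies 63, Princeton University Press, 1970.

\bibitem{Strichartz} R. S. Strichartz, \emph{Multipliers on fractional Sobolev spaces}, J. Math. Mech. \textbf{16} (1967), 1031--1060.

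\bibitem{Var85} N. Th. Varopoulos, \emph{Hardy--Littlewood theory for semigroups}, J. Funct. Anal. \textbf{63} (1985), 240--260.

\bibitem{Var88} N. Th. Varopoulos, \emph{Analysis on Lie groups}, J. Funct. Anal. \textbf{76} (1988), 346--410.

\bibitem{VSCC} N. Th. Varopoulos, L. Saloff-Coste and T. Coulhon, \emph{Analysis and Geometry on Groups}, Cambridge Tracts in Math. 100, Cambridge University Press, 1992.

\end{thebibliography}

\end{document}
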